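\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ls}{\Lambda^{s}}

\title[A short proof of the fractional Murat theorem]
{A Short Proof of the Fractional Murat Compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antil, Rautenberg and Schikorra extended to Bessel potential spaces the theorem
of Murat and Brezis on the compactness of the positive cone of $H^{-1}(\Omega)$
in $W^{-1,q}(\Omega)$, $q<2$. We give a short and elementary proof of their
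result. It rests on one inequality, which bounds the $H^{s,2}$ norm of the
positive part of a function in terms of the measure of the set where the
function is positive. The same inequality gives the fractional Boccardo--Murat
theorem on Mosco convergence. Combined with a classical theorem of Strichartz,
the argument also covers exponents other than $2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a bounded open set $\Omega\subset\R^N$ whose boundary is Lipschitz. By
a theorem of Murat \cite{Murat}, a weakly convergent sequence of non-negative
elements of $H^{-1}(\Omega)$ converges in the norm of $W^{-1,q}(\Omega)$ when
$q<2$. Brezis \cite{Brezis} shortened the proof and removed the hypothesis on
the boundary. Boccardo and Murat \cite{BM82} used the theorem to show that
obstacle constraints are stable under weak convergence of the obstacles in
$W^{1,p}$, $p>2$; see \cite{MR} for a survey.

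Antil, Rautenberg and Schikorra \cite[Theorems 1.1 and 1.2]{ARS} proved
fractional versions of both results, and our purpose is to simplify their
proofs. Write $H^{s,p}_{00}(\Omega)$ for the functions in the Bessel potential
space $H^{s,p}(\R^N)$ that vanish outside $\Omega$, and
$H^{-s,q}(\Omega):=H^{s,q'}_{00}(\Omega)^*$, where $q'=q/(q-1)$. Their main
theorem is the following.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^N$ be bounded and open with Lipschitz boundary, and let
$s\in(0,1]$. If $h_n\rightharpoonup h$ in $H^{s,2}_{00}(\Omega)^*$ and each
$h_n$ is non-negative as a distribution in $\Omega$, then
\[
 h_n\to h\quad\text{in } H^{-s,q}(\Omega)\qquad\text{for every } q\in(1,2).
\]
\end{theorem}

Their second theorem concerns the convex sets
\[
 K_s(\psi):=\{v\in H^{s,2}_{00}(\Omega): v\geq\psi \text{ a.e.}\}.
\]

\begin{theorem}\label{th:mosco}
Let $\Omega$ and $s$ be as above and let $p\in(2,\infty)$. If
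$\psi_n\rightharpoonup\psi$ in $H^{s,p}_{00}(\Omega)$, then $K_s(\psi_n)$
converges to $K_s(\psi)$ in $H^{s,2}_{00}(\Omega)$ in the sense of Mosco.
\end{theorem}

The proof of Theorem~\ref{th:main} in \cite{ARS}, which is the only one we know
of for $s<1$, is modelled on that of Brezis. It represents the $h_n$ by
potentials, which solve nonlocal equations with measure data. A local Sobolev
inequality with $L^1$ data gives compactness in the interior. A second argument,
based on commutator estimates, carries it up to the boundary.

We work with the test functions instead. The only estimate we need is
\begin{equation}\label{eq:intro}
 \|z^+\|_{H^{s,2}(\R^N)}
 \leq 2\,|\{z>0\}|^{\frac12-\frac1p}\,\|z\|_{H^{s,p}(\R^N)},\qquad p>2,
\end{equation}
where $z^+=\max(z,0)$. Suppose that a test function is bounded in $H^{s,p}$ and
small in $L^1$. Then it lies below a small multiple of a cutoff function, except
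on a set of small measure. By \eqref{eq:intro} it has a majorant that is small
in $H^{s,2}$, and so does its negative. Non-negative functionals are therefore
small on it, and Rellich's theorem finishes the proof. No equation is solved and
no Leibniz rule or commutator estimate is used. The interior and the boundary
are handled together.

For $s=1$, an inequality of the form \eqref{eq:intro} follows from H\"older's
inequality and Stampacchia's formula $\nabla z^+=\chi_{\{z>0\}}\nabla z$.
Truncation at a small height is also a classical way to obtain compactness in
the presence of measures, see Boccardo and Murat \cite{BM92}. We claim no
novelty for either device. The obstruction for $s<1$ is that
$(-\Delta)^{s/2}z^+$ does not vanish outside $\{z>0\}$. However, it has a sign
there and its integral is zero, so at least half of its $L^1$ norm comes from
$\{z>0\}$. This observation, which is in the spirit of Kato's inequality
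\cite{Kato}, replaces locality. Ouyang, Spector and Stockdale \cite{OSS}
recently used the same zero-integral property, together with the Markov property
of the fractional energy, to control the positivity set in an obstacle problem
and deduce a weak-type bound for the Riesz transform.

Section~\ref{s:prelim} fixes the notation and lists the textbook facts that we
use. We prove \eqref{eq:intro} in Section~\ref{s:ineq}, Theorem~\ref{th:main} in
Section~\ref{s:proof}, and Theorem~\ref{th:mosco} in Section~\ref{s:mosco}. The
closing remarks treat general open sets and exponents other than $2$, an
extension left open in \cite{ARS}.

\section{Notation and Preliminaries}\label{s:prelim}

Functions are real valued and defined on $\R^N$. We write $|E|$ for Lebesgue
measure, $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and $g[u]$ for the value of
a functional $g$ at $u$. Let $\Ls:=(-\Delta)^{s/2}$ be the Fourier multiplier
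with symbol $|\xi|^s$. For $s\in(0,1]$ and $p\in(1,\infty)$, the space
$H^{s,p}=H^{s,p}(\R^N)$ consists of the functions with
\[
 \|u\|_{s,p}:=\|u\|_p+\|\Ls u\|_p<\infty ,
\]
and $H^{s,p}_{00}(\Omega):=\{u\in H^{s,p}: u=0\text{ a.e.\ outside }\Omega\}$
carries the same norm. These are the definitions of \cite{ARS}.

If $s\in(0,1)$ and $u,v$ are Lipschitz with compact support, then
\begin{align}
 \Ls u(x)&=c\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+s}}\,dy,\label{eq:point}\\
 \int_{\R^N}\Ls u\,\Ls v&=c'\int_{\R^N}\int_{\R^N}
 \frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\label{eq:form}
\end{align}
with positive constants $c,c'$ depending on $N$ and $s$. Both formulas are
checked by taking Fourier transforms, see \cite[Section 3]{DNPV}. The $L^1$ and
$L^\infty$ norms of $u-u(\cdot+y)$ are at most $C\min(1,|y|)$. Hence the
integrand in \eqref{eq:point} is absolutely integrable over $\R^N\times\R^N$,
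and $\Ls u\in L^1\cap L^\infty$.

We also use two standard properties of these spaces.

\begin{lemma}\label{la:standard}
Let $\Omega$ be bounded and open, $s\in(0,1]$ and $p\in(1,\infty)$.
\begin{enumerate}
\item[(a)] (Rellich) Bounded subsets of $H^{s,p}_{00}(\Omega)$ are relatively
compact in $L^1(\Omega)$.
\item[(b)] (Density) If $\partial\Omega$ is Lipschitz, then
$H^{s,p}_{00}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^{s,p}$.
\end{enumerate}
\end{lemma}

Part (a) follows from the Kolmogorov--Riesz criterion, because each
$u\in H^{s,p}$ equals $G_s*f$, where $G_s\in L^1$ is the Bessel kernel and
$\|f\|_p\leq C\|u\|_{s,p}$; see \cite[Chapter V, \S3]{Stein}. Part (b) is
obtained in the usual way by a partition of unity, inward translation and
mollification; see \cite[Section 2]{JK}.

\section{Truncation inequalities}\label{s:ineq}

For $w\geq0$, the function $\Ls w$ satisfies H\"older's inequality as though it
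were supported in $\{w>0\}$, at the cost of a factor $2$. This may be compared
with \cite[Lemma 3.5]{ARS}, where there is no sign condition and the dependence
of the constant on the support is not quantified.

\begin{lemma}\label{la:holder}
Let $s\in(0,1)$ and $1\leq a<b<\infty$. If $w\geq0$ is Lipschitz with compact
support, then
\[
 \|\Ls w\|_a\leq 2\,|\{w>0\}|^{\frac1a-\frac1b}\,\|\Ls w\|_b .
\]
\end{lemma}

\begin{proof}
Put $f=\Ls w$ and $E=\{w>0\}$. The integrand in \eqref{eq:point} is
antisymmetric in $(x,y)$, so $\int f=0$. The same formula shows that $f\leq0$
outside $E$. Therefore
\[
 \|f\|_1=2\int_{\R^N}f^+=2\int_E f^+\leq 2\,|E|^{1-\frac1b}\,\|f\|_b .
\]
Insert this in H\"older's inequality
$\|f\|_a\leq\|f\|_1^{\lambda}\|f\|_b^{1-\lambda}$, where $\lambda\in(0,1]$ is
given by $\lambda(1-\frac1b)=\frac1a-\frac1b$.
\end{proof}

\begin{proposition}\label{pr:trunc}
Let $s\in(0,1]$, $p\in(2,\infty)$ and $\theta=\frac12-\frac1p$. Then
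\begin{equation}\label{eq:trunc}
 \|z^+\|_{s,2}\leq 2\,|\{z>0\}|^{\theta}\,\|z\|_{s,p}
 \qquad\text{for all } z\in C_c^\infty(\R^N).
\end{equation}
\end{proposition}

\begin{proof}
Put $w=z^+$ and $E=\{z>0\}$, and let first $s<1$. For real $\alpha,\beta$ we
have $(\alpha^+-\beta^+)^2\leq(\alpha-\beta)(\alpha^+-\beta^+)$. Thus
\eqref{eq:form}, H\"older's inequality and Lemma~\ref{la:holder} with
$(a,b)=(p',2)$ give
\[
 \|\Ls w\|_2^2\leq\int_{\R^N}\Ls z\,\Ls w
 \leq\|\Ls z\|_p\,\|\Ls w\|_{p'}
 \leq 2\,|E|^{\theta}\,\|\Ls z\|_p\,\|\Ls w\|_2 .
\]
Hence $\|\Ls w\|_2\leq2|E|^\theta\|\Ls z\|_p$. Adding
$\|w\|_2\leq|E|^\theta\|z\|_p$ we get \eqref{eq:trunc}.

The case $s=1$ follows by letting $s\uparrow1$. Indeed, $w\in H^{1,2}$ and $z$
is a Schwartz function. Dominated convergence on the Fourier side therefore
gives $\Ls w\to\Lambda^1w$ in $L^2$, and $\Ls z\to\Lambda^1z$ in
$L^2\cap L^\infty$, hence in $L^p$.
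\end{proof}

Applied to $z$ and $-z$, the proposition gives
$\|z\|_{s,2}\leq4|\Omega|^\theta\|z\|_{s,p}$ on $C_c^\infty(\Omega)$. By density
we recover the continuous inclusion
$H^{s,p}_{00}(\Omega)\subset H^{s,2}_{00}(\Omega)$, which is implicit in the
statements of both theorems.

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

Let $p=q'>2$, $\theta=\frac12-\frac1p$ and
$B=\{\varphi\in C_c^\infty(\Omega):\|\varphi\|_{s,p}\leq1\}$. By density, we
have to show that
\begin{equation}\label{eq:goal}
 \sup_{\varphi\in B}\big|(h_n-h)[\varphi]\big|\to0\qquad\text{as }n\to\infty .
\end{equation}
By weak convergence, $h$ is non-negative too, and the norms of $h$ and of the
$h_n$ in $H^{s,2}_{00}(\Omega)^*$ have a common bound $M$. Let $g$ denote any
one of these functionals.

\medskip
\noindent\underline{Step 1: Positivity.}
Let $z\in C_c^\infty(\Omega)$. The function $z^+-z$ is non-negative and
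Lipschitz, with compact support in $\Omega$. By mollification it is a limit in
$H^{s,2}$ of non-negative elements of $C_c^\infty(\Omega)$. So
$g[z^+-z]\geq0$, and Proposition~\ref{pr:trunc} yields
\begin{equation}\label{eq:onesided}
 g[z]\leq g[z^+]\leq 2M\,|\{z>0\}|^\theta\,\|z\|_{s,p}.
\end{equation}

\medskip
\noindent\underline{Step 2: Equicontinuity with respect to $L^1$.}
Fix $\eps\in(0,1)$ and a compact set $F\subset\Omega$ with
$|\Omega\setminus F|\leq\eps$. Multiplying a cutoff function by a sufficiently
small $\delta>0$, we obtain
\begin{equation}\label{eq:rho}
 \rho\in C_c^\infty(\Omega),\qquad \rho=\delta\ \text{ on }F,\qquad
 \|\rho\|_{s,2}+\|\rho\|_{s,p}\leq\eps .
\end{equation}
By Chebyshev's inequality, every $u\in L^1(\R^N)$ satisfies
\begin{equation}\label{eq:cheb}
 |\Omega\cap\{u\geq\rho\}|\leq\eps+\delta^{-1}\|u\|_1 .
\end{equation}
Now let $u\in C_c^\infty(\Omega)$ with $\|u\|_{s,p}\leq2$ and
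$\|u\|_1\leq\eps\delta$. Then $z=u-\rho$ has $\|z\|_{s,p}\leq3$ and
$|\{z>0\}|\leq2\eps$, so by \eqref{eq:onesided}
\[
 g[u]=g[\rho]+g[z]\leq M\eps+6M(2\eps)^\theta=:\omega(\eps).
\]
The same holds for $-u$, and thus $|g[u]|\leq\omega(\eps)$.

\medskip
\noindent\underline{Step 3: Compactness.}
By Rellich's theorem there are $\varphi_1,\dots,\varphi_m\in B$ such that every
$\varphi\in B$ satisfies $\|\varphi-\varphi_j\|_1\leq\eps\delta$ for some $j$.
Step 2, applied to $u=\varphi-\varphi_j$ with $g=h_n$ and $g=h$, gives
\[
 \sup_{\varphi\in B}\big|(h_n-h)[\varphi]\big|
 \leq\max_{1\leq j\leq m}\big|(h_n-h)[\varphi_j]\big|+2\omega(\eps).
\]
The maximum tends to zero as $n\to\infty$, by weak convergence. Since
$\omega(\eps)\to0$ as $\eps\to0$, this proves \eqref{eq:goal}. \qed

\section{Mosco Convergence of Obstacle Sets}\label{s:mosco}

In \cite{ARS}, Theorem~\ref{th:mosco} is deduced from Theorem~\ref{th:main}
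through a stability result for variational inequalities.
Proposition~\ref{pr:trunc} allows us to write the approximating functions down
directly. We first recall the notion of convergence from \cite{Mosco}.

\begin{definition}
Let $K_n$ and $K$ be non-empty closed convex sets in a reflexive Banach space.
One says that $K_n$ converges to $K$ \emph{in the sense of Mosco} if
\begin{enumerate}
\item[(I)] $\operatorname{dist}(v,K_n)\to0$ for every $v\in K$, and
\item[(II)] $K$ contains every weak subsequential limit of a sequence
$v_n\in K_n$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:mosco}]
Let $\theta=\frac12-\frac1p$. We first note that for every
$z\in H^{s,p}_{00}(\Omega)$ one has $z^+\in H^{s,2}_{00}(\Omega)$ and
\begin{equation}\label{eq:trunc2}
 \|z^+\|_{s,2}\leq2\,|\Omega\cap\{z\geq0\}|^\theta\,\|z\|_{s,p}.
\end{equation}
Indeed, take $z_k\in C_c^\infty(\Omega)$ converging to $z$ in $H^{s,p}$ and
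almost everywhere. Then $z_k^+\to z^+$ in $L^2$, and
$\limsup_k|\{z_k>0\}|\leq|\Omega\cap\{z\geq0\}|$ by Fatou's lemma. As
$\|\cdot\|_{s,2}$ is lower semicontinuous on $L^2$, \eqref{eq:trunc2} follows
from \eqref{eq:trunc}.

Put $u_n=\psi_n-\psi$. Then $L=\sup_n\|u_n\|_{s,p}$ is finite, and $u_n\to0$ in
$L^1$ by Rellich's theorem. Given $v\in K_s(\psi)$ and $\eps\in(0,1)$, choose
$\rho$ as in \eqref{eq:rho} and set
\[
 v_n:=v+\rho+(u_n-\rho)^+\geq v+u_n\geq\psi_n .
\]
Thus $v_n\in K_s(\psi_n)$, and \eqref{eq:trunc2} and \eqref{eq:cheb} give
\[
 \limsup_{n\to\infty}\operatorname{dist}(v,K_s(\psi_n))
 \leq\limsup_{n\to\infty}\|v_n-v\|_{s,2}\leq\eps+2\eps^\theta(L+1).
\]
Letting $\eps\to0$ proves (I). If $v_n\in K_s(\psi_n)$ is any sequence with
$v_n\rightharpoonup v$ along a subsequence, then $0\leq v_n-\psi_n\to v-\psi$ in
$L^1$ along that subsequence, again by Rellich's theorem. This proves (II).
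\end{proof}

\section*{Remarks and extensions}

\begin{itemize}
\item \emph{General open sets.} In Section~\ref{s:proof} the Lipschitz
condition served only to identify the supremum in \eqref{eq:goal} with a dual
norm. So \eqref{eq:goal} holds on every bounded open set. So does
Theorem~\ref{th:main}, provided that each space $H^{s,p}_{00}(\Omega)$ is
replaced by the closure of $C_c^\infty(\Omega)$ in $H^{s,p}$. For $s=1$ this is
the statement of Brezis \cite{Brezis}.

\item \emph{General exponents.} The final section of \cite{ARS} anticipates a
version of Theorem~\ref{th:main} outside the Hilbert setting. The method of that
paper gives it in the interior of $\Omega$, but would need $L^p$ boundary
regularity for a nonlocal equation to go further. Our argument gives the
following statement.

\smallskip
\emph{Let $\Omega$ and $s$ be as in Theorem~\ref{th:main} and let
$1<q<r<\infty$. If $h_n\geq0$ and $h_n\rightharpoonup h$ in $H^{-s,r}(\Omega)$,
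then $h_n\to h$ in $H^{-s,q}(\Omega)$.}
\smallskip

To prove it, put $a=r'$ and $p=q'$, so that $a<p$. It suffices to show that
\[
 \|z^+\|_{s,a}\leq C\,|\{z>0\}|^{\frac1a-\frac1p}\,\|z\|_{s,p}
 \qquad\text{for all }z\in C_c^\infty(\R^N),
\]
for then Section~\ref{s:proof} applies with $H^{s,a}$ in place of $H^{s,2}$ and
$\theta=\frac1a-\frac1p$. For $s=1$ this inequality follows from
$\nabla z^+=\chi_{\{z>0\}}\nabla z$ and H\"older's inequality, since the spaces
are the usual Sobolev spaces. For $s<1$ we use a theorem of Strichartz
\cite{Strichartz}: if $0<s<1$ and $1<p<\infty$, then $\|u\|_{s,p}$ is comparable
to $\|u\|_p+\|Su\|_p$, where
\[
 Su(x)^2=\int_0^\infty\Big(\int_{|y|<1}|u(x+ty)-u(x)|\,dy\Big)^2
 \frac{dt}{t^{1+2s}} .
\]
Since $S(z^+)\leq Sz$ pointwise, we have $\|z^+\|_{s,p}\leq C\|z\|_{s,p}$. On
the other hand, Lemma~\ref{la:holder} and H\"older's inequality give
$\|z^+\|_{s,a}\leq2|\{z>0\}|^{\frac1a-\frac1p}\|z^+\|_{s,p}$. Together these
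prove the required inequality. Strichartz's theorem is not used in the proofs of
Theorems~\ref{th:main} and~\ref{th:mosco}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ARS}
H.~Antil, C.~N. Rautenberg and A.~Schikorra,
\emph{On a fractional version of a Murat compactness result and applications},
SIAM J. Math. Anal. \textbf{53} (2021), no.~3, 3158--3187; arXiv:2004.01615.

\bibitem{BM82}
L.~Boccardo and F.~Murat,
\emph{Nouveaux r\'esultats de convergence dans des probl\`emes unilat\'eraux},
in: Nonlinear partial differential equations and their applications, Coll\`ege
de France Seminar, Vol.~II, Res. Notes in Math. 60, Pitman, 1982, 64--85.

\bibitem{BM92}
L.~Boccardo and F.~Murat,
\emph{Almost everywhere convergence of the gradients of solutions to elliptic
and parabolic equations}, Nonlinear Anal. \textbf{19} (1992), 581--597.

\bibitem{Brezis}
H.~Brezis, \emph{Remarque sur l'article pr\'ec\'edent de F.~Murat},
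J. Math. Pures Appl. (9) \textbf{60} (1981), 321--322.

\bibitem{DNPV}
E.~Di~Nezza, G.~Palatucci and E.~Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces},
Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{JK}
D.~Jerison and C.~E. Kenig,
\emph{The inhomogeneous Dirichlet problem in Lipschitz domains},
J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{Kato}
T.~Kato, \emph{Schr\"odinger operators with singular potentials},
Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{MR}
J.-L. Menaldi and C.~N. Rautenberg,
\emph{On some quasi-variational inequalities and other problems with moving
sets}, arXiv:2106.13665 (2021).

\bibitem{Mosco}
U.~Mosco,
\emph{Convergence of convex sets and of solutions of variational inequalities},
Advances in Math. \textbf{3} (1969), 510--585.

\bibitem{Murat}
F.~Murat,
\emph{L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte
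pour tout $q<2$}, J. Math. Pures Appl. (9) \textbf{60} (1981), 309--322.

\bibitem{OSS}
Y.~Ouyang, D.~Spector and C.~B. Stockdale,
\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on
$\R^n$}, arXiv:2608.18068 (2026).

\bibitem{Stein}
E.~M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Strichartz}
R.~S. Strichartz, \emph{Multipliers on fractional Sobolev spaces},
J. Math. Mech. \textbf{16} (1967), 1031--1060.

\end{thebibliography}

\end{document}
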